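\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\tF}{\widetilde{\mathcal F}}
\newcommand{\tZ}{\widetilde Z}
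\newcommand{\tC}{\widetilde C}
\newcommand{\sExt}{\mathcal{E}\kern -0.25ex{\mathit xt}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\hd}{\operatorname{hd}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\def\p#1{{\mathbb P^{#1}}}

\title[Reflexive sheaves on fourfolds]{Chern classes and singularities of\\ rank two reflexive sheaves on fourfolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 14J60. Secondary: 14F06, 14C17, 14M07.}

\keywords{Reflexive sheaf, vector bundle, Chern class, Serre correspondence, double point formula}

\begin{document}

\begin{abstract}
We prove that a reflexive sheaf of rank $2$ on a smooth projective fourfold is locally free if and only if its third and fourth Chern classes vanish. This extends Hartshorne's criterion from dimension $3$ to dimension $4$, with no hypothesis on homological dimension, stability or characteristic. It follows from a sharp inequality, which also gives the optimal bound for $c_4$ in terms of $c_1$ and $c_3$ on $\p4$, and a converse to the double point formula for subcanonical surfaces with arbitrary singularities.
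\end{abstract}

\maketitle

\section{Introduction}
Let $\p N$ denote the projective $N$--space over an algebraically closed field of any characteristic. By a {\sl fourfold} we mean a smooth irreducible projective variety $X$ of dimension $4$, and we write $K_X$ for its canonical class. Cycles are taken with rational coefficients and up to numerical equivalence.

A coherent sheaf $\cF$ is {\sl reflexive} if the natural map $\cF\to\cF^{\vee\vee}$ is an isomorphism. We denote by $\Sing(\cF)$ the closed set where $\cF$ is not locally free, and by $\hd(\cF)$ the maximum of the homological dimensions of its stalks. Reflexive sheaves of rank $2$ appear whenever one tries to construct vector bundles of rank $2$, by the Serre correspondence, by elementary transformations or by extension from an open subset. Their Chern classes are usually much easier to compute than their singularities, so it is useful to know what the former say about the latter.

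In dimension $3$ the answer is due to Hartshorne. If $\cF$ is reflexive of rank $2$, then $c_3(\cF)$ is the length of $\sExt^1(\cF,\cO)$: hence $c_3(\cF)\ge0$, with equality exactly when $\cF$ is locally free (see \cite[Proposition 2.6]{Ha2}, stated on $\p3$).

The study of reflexive sheaves on $\p4$ goes back to \cite{Ok}. The criterion above remains true on $\p N$ under the additional hypothesis $\hd(\cF)\le1$, which is automatic on threefolds, but the vanishing of $c_3(\cF)$ is not sufficient in general: see \cite[Section 5]{B--R}, in particular Corollary 5.4 there. Indeed, a reflexive sheaf of rank $2$ on a fourfold can have isolated singular points. At such points its homological dimension is $2$, and $c_3(\cF)$ does not see them. This leaves the following problem, which as far as we know was unanswered even on $\p4$.

\begin{question}
\label{qMain}
Let $\cF$ be a reflexive sheaf of rank $2$ on a fourfold, with $c_3(\cF)=c_4(\cF)=0$. Is $\cF$ locally free?
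\end{question}

The argument in dimension $3$ compares $\cF$ with its derived dual. Duality acts trivially on the even components of the Chern character, so that argument says nothing about $c_4(\cF)$. The contribution of an isolated singular point to $c_4(\cF)$ is an alternating sum of lengths, which a priori could vanish, or be cancelled by the contribution of another point.

In this paper we answer Question \ref{qMain} affirmatively. We obtain the answer from an inequality which holds for every reflexive sheaf of rank $2$. Its statement requires the following definition.

\begin{definition}
\label{dSingular}
Let $\cF$ be a reflexive sheaf of rank $2$ on a fourfold $X$, and write the image of $\wedge^2\cF\to(\wedge^2\cF)^{\vee\vee}=\det(\cF)$ as $\cJ(\cF)\otimes\det(\cF)$, where $\cJ(\cF)\subseteq\cO_X$.
\begin{itemize}
\item The {\sl singular curve} $C(\cF)$ is the possibly empty subscheme obtained from the zero scheme of $\cJ(\cF)$ by discarding its isolated and embedded points.
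\item We denote by $p(\cF)$ the number of isolated points of $\Sing(\cF)$, and by $m(\cF)$ the number of its non--isolated points $x$ such that $\hd(\cF_x)=2$.
\item We set
$$
\sigma(\cF):=-c_4(\cF)-\frac12\big(c_1(\cF)+K_X\big)c_3(\cF).
$$
\end{itemize}
\end{definition}

We will see in Section \ref{sFacts} that $m(\cF)$ is finite, and that the support of $C(\cF)$ is the union of the $1$--dimensional components of $\Sing(\cF)$. Our main result is the following.

\begin{theorem}
\label{tMain}
Let $\cF$ be a reflexive sheaf of rank $2$ on a fourfold $X$.

Then $c_3(\cF)$ is the class of $C(\cF)$ and
\begin{equation}
\label{Main}
\sigma(\cF)\ge\chi\big(\cO_{C(\cF)}\big)+5p(\cF)+2m(\cF).
\end{equation}
Moreover, $\sigma(\cF)=\chi\big(\cO_{C(\cF)}\big)$ if and only if $\hd(\cF)\le1$.
\end{theorem}

A non--empty curve has positive degree, so the next corollary is immediate.

\begin{corollary}
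\label{cCriterion}
Let $\cF$ be a reflexive sheaf of rank $2$ on a fourfold $X$, such that $c_3(\cF)H=0$ for an ample divisor $H$.

Then $\Sing(\cF)$ is finite and
$$
c_4(\cF)\le-5\,\#\Sing(\cF).
$$
In particular, a reflexive sheaf of rank $2$ on $X$ is locally free if and only if its third and fourth Chern classes vanish.
\end{corollary}

The constant $5$ is optimal on every fourfold (see Example \ref{eSharp}). On $\p4$, where we identify Chern classes with integers, Theorem \ref{tMain} yields a bound which involves neither $c_2$ nor any stability assumption.

\begin{corollary}
\label{cP4}
If $\cF$ is a reflexive sheaf of rank $2$ on $\p4$ with Chern classes $c_i$, then $c_3\ge0$ and
$$
c_4\le\frac{c_3(c_3+2-c_1)}2.
$$
Equality implies $\hd(\cF)\le1$, and it occurs for each value $c_3\ge0$.
\end{corollary}

If $Z\subseteq\p4$ is a smooth surface of degree $d$ with $\omega_Z\cong\cO_Z(e)$, then the double point formula reads $12\chi(\cO_Z)=d(2e^2+5e+10-d)$ (see \cite[Example A.4.1.3]{Ha1}). Severi's version of the formula shows that each improper node lowers the left--hand side by $10$. We prove that no singularity which is not a local complete intersection can cost less, even on a reducible or non--reduced surface.

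\begin{corollary}
\label{cSurface}
Let $Z\subseteq\p4$ be a subscheme of pure dimension $2$ and degree $d$, without embedded components. Assume that $\omega_Z\cong\cO_Z(e)$ outside a finite set, and let $\nu$ be the number of points where $Z$ is not a local complete intersection.

Then
$$
12\chi(\cO_Z)\le d(2e^2+5e+10-d)-10\nu.
$$
Moreover, $12\chi(\cO_Z)=d(2e^2+5e+10-d)$ if and only if $Z$ is the zero scheme of a section of a vector bundle of rank $2$.
\end{corollary}

In Section \ref{sFacts} we use the Serre correspondence to replace $\cF$ with a surface $Z\subseteq X$, which fails to be Cohen--Macaulay exactly where $\cF$ has homological dimension $2$. In Section \ref{sOne} we treat the classical case $\hd(\cF)\le1$ by means of the Eagon--Northcott complex. In Section \ref{sFlat} we project $Z$ onto $\p2$ and make it flat by blowing up $\p2$. This produces a reflexive sheaf of homological dimension at most $1$ on a blow up of $X$, and the main point is that $\sigma$ strictly decreases in the process. Theorem \ref{tMain} is proved in Section \ref{sProof}, and Corollaries \ref{cP4} and \ref{cSurface} in Section \ref{sComments}.

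On varieties of higher dimension our result controls $\Sing(\cF)$ up to codimension $4$ (see Proposition \ref{pHigher}). We do not know the answer to the following question.

\begin{question}
Let $\cF$ be a reflexive sheaf of rank $2$ on a smooth projective variety of dimension at least $5$. If $c_i(\cF)=0$ for each $i\ge3$, is $\cF$ locally free?
\end{question}

\section{General facts}
\label{sFacts}
Throughout this section $\cF$ is a reflexive sheaf of rank $2$ on a fourfold $X$.

A torsion--free sheaf on $X$ is reflexive if and only if it has depth at least $2$ at each point of codimension at least $2$. In this case it is the direct image of its restriction to any open subset whose complement has codimension at least $2$ (see \cite[Propositions 1.3 and 1.6]{Ha2}). By the Auslander--Buchsbaum formula, $\dim\Sing(\cF)\le1$ and the set
$$
B(\cF):=\{\ x\in X\ \vert\ \hd(\cF_x)=2\ \}
$$
is finite. At all the other points the homological dimension is at most $1$.

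If $\cJ(\cF)_x=\cO_{X,x}$, then there is a map $\cO_{X,x}^{\oplus2}\to\cF_x$ which is an isomorphism in codimension $1$, hence an isomorphism. Thus the zero set of $\cJ(\cF)$ is exactly $\Sing(\cF)$.

If $\hd(\cF_x)=1$, then near $x$ the set $\Sing(\cF)$ is defined by the maximal minors of a matrix of size $(a+2)\times a$. Hence it has codimension at most $3$ at $x$ (see \cite{E--N}). It follows that every isolated point of $\Sing(\cF)$ lies in $B(\cF)$, so that
\begin{equation}
\label{CountB}
\#B(\cF)=p(\cF)+m(\cF).
\end{equation}

We define classes $\gamma_i(\cF)$ of codimension $i$ by
$$
\ch(\cF)\,e^{-c_1(\cF)/2}=2+\gamma_2(\cF)+\gamma_3(\cF)+\gamma_4(\cF).
$$
Twisting a class of rank $2$ by a divisor $D$ leaves $c_3$ unchanged and replaces $c_4$ with $c_4-c_3D$. Taking formally $D=-c_1(\cF)/2$, the usual expression of the Chern character gives
\begin{equation}
\label{Gamma}
c_3(\cF)=2\gamma_3(\cF),\qquad c_4(\cF)+\frac12c_1(\cF)c_3(\cF)=\frac12\gamma_2(\cF)^2-6\gamma_4(\cF).
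\end{equation}
Therefore
\begin{equation}
\label{Sigma}
\sigma(\cF)=6\gamma_4(\cF)-\frac12\gamma_2(\cF)^2-K_X\gamma_3(\cF).
\end{equation}
In particular, none of the objects in Theorem \ref{tMain} changes if we twist $\cF$ by a line bundle.

We need the following form of the Serre correspondence (compare with \cite[Theorem 4.1]{Ha2}).

\begin{lemma}
\label{lSerre}
Up to twisting $\cF$, there is an exact sequence
\begin{equation}
\label{seqSerre}
0\longrightarrow\cO_X\longrightarrow\cF\longrightarrow\cI_{Z\vert X}\otimes\cL\longrightarrow0,
\end{equation}
where $\cL=\det(\cF)$ and all the associated points of $Z$ have codimension $2$ in $X$.

Moreover, $\Sing(\cF)\subseteq Z$, and $B(\cF)$ is the set of points where $Z$ is not Cohen--Macaulay.
\end{lemma}
\begin{proof}
We can assume that $\cF$ is globally generated. On $X\setminus\Sing(\cF)$ the zero locus of a general section is then either empty or of codimension $2$. Let $\cQ$ be the cokernel of such a section. It is torsion--free on $X\setminus\Sing(\cF)$, and it has depth at least $2$ at each point of codimension at least $3$. Thus $\cQ$ is torsion--free of rank $1$, i.e. $\cQ\cong\cI_{Z\vert X}\otimes\cL$ with $Z$ of codimension at least $2$. The same estimate on the depth shows that $Z$ has no associated points of codimension at least $3$.

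Outside $Z$ the sheaf $\cF$ is an extension of line bundles. Finally, $\sExt^2(\cF,\cO_X)\cong\sExt^3(\cO_Z\otimes\cL,\cO_X)$, whence the last assertion.
\end{proof}

\section{Sheaves of homological dimension at most one}
\label{sOne}
In this section we prove Theorem \ref{tMain} when $B(\cF)=\emptyset$. This case is a standard application of the Eagon--Northcott complex.

\begin{proposition}
\label{pOne}
Let $\cF$ be a reflexive sheaf of rank $2$ on a fourfold $X$, with $\hd(\cF)\le1$.

Then $\cJ(\cF)$ is the ideal of $C(\cF)$, which is either empty or a Cohen--Macaulay curve, and
$$
c_3(\cF)=[C(\cF)],\qquad \sigma(\cF)=\chi\big(\cO_{C(\cF)}\big).
$$
\end{proposition}
\begin{proof}
Take a resolution $0\to\cU\to\cV\to\cF\to0$ by vector bundles of ranks $a$ and $a+2$. The composition $\wedge^2\cV\to\wedge^2\cF\to\det(\cF)$ is given by the maximal minors of $\cU\to\cV$, hence these minors generate $\cJ(\cF)$. Their zero scheme $C$ is supported on $\Sing(\cF)$, so it is either empty or of the expected codimension $3$. Thus the Eagon--Northcott complex
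$$
0\longrightarrow (S^2\cU^\vee)^\vee\longrightarrow\cU\otimes\cV\longrightarrow\wedge^2\cV\longrightarrow\det(\cF)\longrightarrow\det(\cF)\otimes\cO_C\longrightarrow0
$$
is exact (see \cite{E--N} or \cite[Theorem A2.10]{Ei}). In particular $C$ is Cohen--Macaulay of pure dimension $1$, if non--empty, and $C=C(\cF)$.

Let $\psi$ be the multiplication by $2^i$ in codimension $i$. By the splitting principle
$$
\ch(\wedge^2\cV)-\ch(\cU\otimes\cV)+\ch\big((S^2\cU^\vee)^\vee\big)=\frac12\big(\ch(\cF)^2-\psi\ch(\cF)\big).
$$
Multiplying by $e^{-c_1(\cF)}$ and writing $\gamma_i$ for $\gamma_i(\cF)$, we obtain
\begin{align*}
\ch(\cO_C)&=1-\frac12\Big((2+\gamma_2+\gamma_3+\gamma_4)^2-(2+4\gamma_2+8\gamma_3+16\gamma_4)\Big)\\
&=2\gamma_3+6\gamma_4-\frac12\gamma_2^2.
\end{align*}
Hence $[C]=2\gamma_3=c_3(\cF)$. The Riemann--Roch theorem and Equality \eqref{Sigma} give $\chi(\cO_C)=\sigma(\cF)$.
\end{proof}

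\section{Reduction of the homological dimension}
\label{sFlat}
In this section $\cF$ is a reflexive sheaf of rank $2$ on a fourfold $X$, fitting into Sequence \eqref{seqSerre} and such that $B:=B(\cF)\ne\emptyset$. We first arrange a convenient projection onto a plane.

\begin{lemma}
\label{lProjection}
In order to prove Theorem \ref{tMain} for $\cF$, we can assume that there is a morphism $q\colon X\to\p2$ such that:
\begin{enumerate}
\item the restriction of $q$ to $Z$ is finite;
\item for each $x\in B$, the morphism $q$ is smooth along the fibre $S_x:=q^{-1}(q(x))$;
\item $S_x\cap\Sing(\cF)=\{\ x\ \}$ for each $x\in B$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $H$ be twice a very ample divisor, and let $x\in B$. The sections of $\cO_X(H)$ vanishing at $x$ generate the ideal of $x$ and give an immersion of $X\setminus\{\ x\ \}$. By the Bertini theorem, the base scheme of a general pencil of such sections is a smooth surface. It meets $\Sing(\cF)$ only at $x$, because $\dim\Sing(\cF)\le1$.

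Now take a general net in $\vert H\vert$. Its base scheme $\Gamma$ is a smooth curve disjoint from the surface $Z$, and for each $x\in B$ its members through $x$ form a general pencil as above. Let $\beta\colon X'\to X$ be the blow up of $\Gamma$. The net defines a morphism $q\colon X'\to\p2$ whose fibres are the base schemes of the pencils in the net. Thus (2) and (3) hold on $X'$. So does (1), because $q^*\cO_{\p2}(1)\otimes\cO_Z\cong\cO_Z(H)$ is ample.

The sheaf $\cF$ is locally free along $\Gamma$, and $\beta$ is an isomorphism near $Z$. Hence $\beta^*\cF$ is reflexive, it fits into the pull--back of Sequence \eqref{seqSerre}, it has the same singularities as $\cF$, and $\ch(\beta^*\cF)=\beta^*\ch(\cF)$. Since $\beta_*K_{X'}=K_X$, the projection formula gives $\sigma(\beta^*\cF)=\sigma(\cF)$ and $\beta_*c_3(\beta^*\cF)=c_3(\cF)$. We can therefore replace $X$ and $\cF$ with $X'$ and $\beta^*\cF$.
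\end{proof}

From now on we fix such a morphism $q$ and set $T:=q(B)$. By (3), $q$ induces a bijection $B\to T$. The next construction is the simplest instance of flattening by blowing up (see \cite{R--G}).

\begin{construction}
\label{conFlat}
The scheme $Z\setminus B$ is Cohen--Macaulay of pure dimension $2$ and quasi--finite over $\p2$, hence it is flat over $\p2$. Let $\mu$ be the degree of $Z\to\p2$. The fibres of this map define a morphism from $\p2\setminus T$ to the projective scheme $\Hilb^\mu(X)$.

A subscheme which is flat over an integral base is the schematic closure of its restriction to any dense open subset of the base. If the above morphism extended across $q(x)$, where $x\in B$, then the corresponding flat family would coincide with $Z$, because $Z$ has no embedded components. Then $Z$ would be Cohen--Macaulay at $x$, which it is not. Thus $T$ is exactly the set of points of indeterminacy.

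By successively blowing up points of indeterminacy, and no other points, we obtain a smooth projective surface $\Sigma$ with morphisms
$$
\tau\colon\Sigma\longrightarrow\p2,\qquad h\colon\Sigma\longrightarrow\Hilb^\mu(X).
$$
Let $Y:=X\times_{\p2}\Sigma$, with projections $\pi\colon Y\to X$ and $r\colon Y\to\Sigma$. Since $q$ is smooth over a neighbourhood of $T$, the map $\pi$ is a composition of blow ups along smooth surfaces. Thus $Y$ is a fourfold, $\pi_*\cO_Y=\cO_X$ and $R^i\pi_*\cO_Y=0$ for $i\ge1$. The fibres of $\pi$ are fibres of $\tau$, hence they have dimension at most $1$. Moreover,
\begin{equation}
\label{Canonical}
K_Y=\pi^*K_X+\sum_Ek_E\,r^*E,
\end{equation}
where $E\cong\p1$ runs over the irreducible curves contracted by $\tau$, and $k_E$ is the coefficient of $E$ in $K_\Sigma-\tau^*K_{\p2}$. We have $k_E=1$ if $E$ comes from the first blow up of a point of $T$, and $k_E\ge2$ otherwise.

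Let $\tZ\subseteq X\times\Sigma$ be the family corresponding to $h$. It is finite and flat over $\Sigma$, hence Cohen--Macaulay. By the remark above on schematic closures, $\tZ\subseteq\pi^{-1}(Z)\subseteq Y$, and the first inclusion is an equality outside the curve $\pi^{-1}(B)$. Finally we set
$$
\cA:=r_*\cO_{\tZ},\qquad \tF:=(\pi^*\cF)^{\vee\vee}.
$$
The sheaf $\cA$ is a vector bundle of rank $\mu$ on $\Sigma$.
\end{construction}

Since $R^2\pi_*$ vanishes on coherent sheaves, for each closed subscheme $W\subseteq Y$ the sheaf $R^1\pi_*\cO_W$ is a quotient of $R^1\pi_*\cO_Y=0$. Hence
\begin{equation}
\label{Push}
\chi(\cO_W)=\chi(\pi_*\cO_W).
\end{equation}

\begin{lemma}
\label{lHd}
There is an exact sequence
\begin{equation}
\label{seqTilde}
0\longrightarrow\cO_Y\longrightarrow\tF\longrightarrow\cI_{\tZ\vert Y}\otimes\pi^*\cL\longrightarrow0.
\end{equation}
In particular $\hd(\tF)\le1$.
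\end{lemma}
\begin{proof}
Let $j\colon U\to Y$ be the inclusion of the complement of $\pi^{-1}(B)$. Near each point of $U$, either $\pi$ is an isomorphism, or $\pi^*\cF$ is locally free by Lemma \ref{lProjection}(3). In the latter case the pull--back of the section of $\cF$ vanishes on $\tZ$, which has codimension $2$. Thus Sequence \eqref{seqSerre} pulls back to an exact sequence as in the statement over $U$.

Now apply $j_*$. Since $Y\setminus U$ has codimension $3$, we have $R^1j_*\cO_U=0$. The sheaves $\cO_Y$ and $\tF$ are reflexive, and $\cI_{\tZ\vert Y}$ has depth at least $2$ along $Y\setminus U$, so each of them is the direct image of its restriction to $U$. This gives Sequence \eqref{seqTilde}. The last assertion holds because $\tZ$ is Cohen--Macaulay of codimension $2$.
\end{proof}

For each curve $E$ contracted by $\tau$ and each $x\in B$ we define
$$
d_E:=\deg(\cA\otimes\cO_E),\qquad w_x:=\sum_{\tau(E)=q(x)}k_Ed_E.
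$$

\begin{lemma}
\label{lPositive}
We have $d_E\ge0$ for each $E$, and $w_x\ge1$ for each $x\in B$.

If $w_x=1$, then $\tau^{-1}(q(x))$ is a single curve $E$, with $E^2=-1$ and $d_E=1$.
\end{lemma}
\begin{proof}
Let $\tau(E)=q(x)$ and consider the finite scheme $Z_x:=Z\cap S_x$. Since $\tZ\subseteq\pi^{-1}(Z)$, the part of $\tZ$ over $E$ is a closed subscheme of $Z_x\times E$. Thus there is a surjection
$$
H^0\big(Z_x,\cO_{Z_x}\big)\otimes\cO_E\longrightarrow\cA\otimes\cO_E.
$$
It follows that $d_E\ge0$. If $d_E=0$, then the induced map from $E$ to the Grassmannian of quotients of $H^0\big(Z_x,\cO_{Z_x}\big)$ is constant, hence $h$ is constant on $E$.

Now let $E$ be the exceptional curve of the last blow up over $q(x)$. If $h$ were constant on $E$, it would descend to the contraction of $E$, whereas we only blew up points of indeterminacy. Thus $d_E\ge1$ and $w_x\ge k_Ed_E\ge1$. If $w_x=1$, then $k_E=d_E=1$, so the last blow up over $q(x)$ is also the first one.
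\end{proof}

We can now compare the invariants of $\cF$ and $\tF$.

\begin{proposition}
\label{pCompare}
There is an integer $\rho\ge0$ such that
\begin{equation}
\label{Compare}
\sigma(\cF)=\sigma(\tF)+6\rho+2\sum_{x\in B}w_x.
\end{equation}
Moreover, $\pi_*c_3(\tF)=c_3(\cF)$, and $c_3(\tF)\,r^*E=-2d_E$ for each curve $E$ contracted by $\tau$.
\end{proposition}
\begin{proof}
In the Grothendieck group of $Y$ consider the class
$$
\kappa:=\pi^*[\cO_Z]-[\cO_{\tZ}],
$$
where $\pi^*$ is the derived pull--back. As in the proof of Lemma \ref{lHd}, the natural map $L\pi^*\cO_Z\to\cO_{\tZ}$ is an isomorphism outside $\pi^{-1}(B)$. Hence $\kappa$ is a combination of classes of sheaves supported on the curve $\pi^{-1}(B)$, and we can write
$$
\ch(\kappa)=\alpha+\varepsilon,
$$
where $\alpha$ is a $1$--cycle contracted by $\pi$, and $\varepsilon$ is a $0$--cycle, which we identify with its degree.

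Sequences \eqref{seqSerre} and \eqref{seqTilde} give $[\tF]=\pi^*[\cF]+\kappa\,[\pi^*\cL]$. The product of $\alpha$ with the pull--back of any divisor on $X$ is zero, therefore
$$
\gamma_2(\tF)=\pi^*\gamma_2(\cF),\qquad\gamma_3(\tF)=\pi^*\gamma_3(\cF)+\alpha,\qquad\gamma_4(\tF)=\pi^*\gamma_4(\cF)+\varepsilon.
$$
By Equalities \eqref{Gamma}, \eqref{Sigma} and the projection formula we deduce
\begin{equation}
\label{First}
c_3(\tF)=\pi^*c_3(\cF)+2\alpha,\qquad\sigma(\tF)=\sigma(\cF)+6\varepsilon-K_Y\alpha.
\end{equation}

We first compute $K_Y\alpha$. Let $\tau(E)=q(x)$ and $D:=r^{-1}(E)=S_x\times E$. By the Riemann--Roch theorem $D\alpha=\chi(\kappa\,[\cO_D])$. We have $R\pi_*\cO_D=\cO_{S_x}$, and $S_x$ is numerically equivalent to a general fibre of $q$, hence
$$
\chi\big(\pi^*[\cO_Z]\,[\cO_D]\big)=\chi\big([\cO_Z]\,[\cO_{S_x}]\big)=ZS_x=\mu.
$$
On the other hand, the flatness of $\tZ$ over $\Sigma$ gives
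$$
\chi\big([\cO_{\tZ}]\,[\cO_D]\big)=\chi(\cA\otimes\cO_E)=\mu+d_E.
$$
Thus $\alpha\,r^*E=-d_E$. Since $\pi_*\alpha=0$ and $\pi_*D=0$, the two assertions on $c_3(\tF)$ follow from Equalities \eqref{First}. Setting $w:=\sum_{x\in B}w_x$, Equality \eqref{Canonical} also gives $K_Y\alpha=-w$.

We now compute $\varepsilon$. The map $\cO_Z\to\pi_*\cO_{\tZ}$ is an isomorphism outside the finite set $Z\cap q^{-1}(T)$. It is injective, because $Z$ has no associated closed points. Let $\rho\ge0$ be the length of its cokernel. The Riemann--Roch theorem, the projection formula and Equality \eqref{Push} yield
$$
\varepsilon-\frac12K_Y\alpha=\chi(\kappa)=\chi(\cO_Z)-\chi(\pi_*\cO_{\tZ})=-\rho.
$$
Hence $\varepsilon=-\rho-w/2$, and the second of Equalities \eqref{First} becomes $\sigma(\tF)=\sigma(\cF)-6\rho-2w$.
\end{proof}

\section{The proof of Theorem \ref{tMain}}
\label{sProof}
We keep the notation of Section \ref{sFlat} and set $\tC:=C(\tF)$. By Lemma \ref{lHd}, Proposition \ref{pOne} applies to $\tF$. The support of $\tC$ is contained in $\pi^{-1}(\Sing(\cF))$. Hence, if $x$ is an isolated point of $\Sing(\cF)$, then the part $\tC_x$ of $\tC$ lying over $x$ is open and closed in $\tC$. The following lemma accounts for the constant $5$.

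\begin{lemma}
\label{lFive}
If $x$ is an isolated point of $\Sing(\cF)$, then
$$
h^0\big(\tC_x,\cO_{\tC_x}\big)+2w_x\ge5.
$$
\end{lemma}
\begin{proof}
By Lemma \ref{lProjection}(3), the curve $\tC\setminus\tC_x$ does not meet $\pi^{-1}(S_x)$. Propositions \ref{pOne} and \ref{pCompare} then give
\begin{equation}
\label{Degree}
\tC_x\,r^*E=-2d_E
\end{equation}
for each $E$ such that $\tau(E)=q(x)$. At least one of these $d_E$ is positive, hence $\tC_x\ne\emptyset$. This proves the statement when $w_x\ge2$.

Let $w_x=1$, and let $E$ be as in Lemma \ref{lPositive}. Then $\ell:=\pi^{-1}(x)=\{\ x\ \}\times E$ is a smooth rational curve with $\ell\,r^*E=-1$. Write $\cI:=\cI_{\ell\vert Y}$. The inclusions $\ell\subseteq S_x\times E\subseteq Y$ give an exact sequence
$$
0\longrightarrow\cO_{\p1}(1)\longrightarrow\cI/\cI^2\longrightarrow\cO_{\p1}^{\oplus2}\longrightarrow0,
$$
so $\cI/\cI^2$ is globally generated of degree $1$.

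By Equality \eqref{Degree}, $\tC_x$ is a Cohen--Macaulay curve of multiplicity $2$ on $\ell$. We use the standard description of such curves (see \cite{B--F}). Near $\ell$ the ideal of $\tC_x$ is $\cJ:=\cJ(\tF)$. Since there are no embedded points, $\cI^2\subseteq\cJ$ and $\cM:=\cI/\cJ$ is a line bundle on $\ell$. It is a quotient of $\cI/\cI^2$, hence $\deg(\cM)\ge0$. In suitable local parameters $\cI=(y_1,y_2,y_3)$ and $\cJ=(y_1,y_2,y_3^2)$. Thus $\cJ\otimes\cO_\ell$ is locally free of rank $3$ and fits into
$$
0\longrightarrow\cM^{\otimes2}\longrightarrow\cJ\otimes\cO_\ell\longrightarrow\cI/\cI^2\longrightarrow\cM\longrightarrow0.
$$
In particular $\deg(\cJ\otimes\cO_\ell)=1+\deg(\cM)$.

We claim that this degree is even. At a closed point $y\in\ell$ take a minimal presentation of $\tF_y$, by a matrix of size $(a+2)\times a$. Its maximal minors generate $\cJ_y$ and lie in $\mathfrak m_y^a$. Since $\cJ_y$ is a proper ideal not contained in $\mathfrak m_y^2$, we have $a=1$, and the three entries of the matrix generate $\cJ_y$. Therefore $\cG:=\tF\otimes\cO_\ell$ is locally free of rank $3$. The line bundle $\det(\tF)=\pi^*\cL$ is trivial on $\ell$, so the definition of $\cJ$ gives a surjection $\wedge^2\cG\to\cJ\otimes\cO_\ell$. It is an isomorphism because both bundles have rank $3$. Hence $\deg(\cJ\otimes\cO_\ell)=2\deg(\cG)$, as claimed.

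We conclude that $\deg(\cM)\ge1$, whence $h^0\big(\tC_x,\cO_{\tC_x}\big)=2+\deg(\cM)\ge3$.
\end{proof}

\medbreak
\noindent{\it Proof of Theorem \ref{tMain}.}
If $\hd(\cF)\le1$, then $p(\cF)=m(\cF)=0$ by Equality \eqref{CountB}, and the statement is Proposition \ref{pOne}.

Assume $B\ne\emptyset$. By Lemmas \ref{lSerre} and \ref{lProjection} we can perform Construction \ref{conFlat}. Let $C:=C(\cF)$. The map $\pi$ is an isomorphism over a neighbourhood of $\Sing(\cF)\setminus B$, and there it identifies $\tC$ with $C$. Hence Propositions \ref{pOne} and \ref{pCompare} give
$$
c_3(\cF)=\pi_*c_3(\tF)=\pi_*[\tC]=[C].
$$

Let $P\subseteq B$ be the set of isolated points of $\Sing(\cF)$, and let $\tC'$ be the complement in $\tC$ of the curves $\tC_x$, $x\in P$. The image of $\cO_X\to\pi_*\cO_{\tC'}$ is the structure sheaf of a subscheme $C'\subseteq X$, and the cokernel of this map has finite length. The schemes $C'$ and $C$ agree outside a finite set, and $C$ has no associated closed points. Thus there is a surjection $\cO_{C'}\to\cO_C$ with kernel of finite length, whence
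$$
\chi(\pi_*\cO_{\tC'})\ge\chi(\cO_{C'})\ge\chi(\cO_C).
$$
By Proposition \ref{pOne} and Equality \eqref{Push} we obtain
$$
\sigma(\tF)=\chi(\cO_{\tC})=\chi(\pi_*\cO_{\tC})\ge\chi(\cO_C)+\sum_{x\in P}h^0\big(\tC_x,\cO_{\tC_x}\big).
$$
Substituting in Equality \eqref{Compare}, and then using Lemmas \ref{lFive} and \ref{lPositive}, we finally get
\begin{align*}
\sigma(\cF)&\ge\chi(\cO_C)+\sum_{x\in P}\Big(h^0\big(\tC_x,\cO_{\tC_x}\big)+2w_x\Big)+\sum_{x\in B\setminus P}2w_x\\
&\ge\chi(\cO_C)+5p(\cF)+2m(\cF).
\end{align*}
This is Inequality \eqref{Main}. Since $B\ne\emptyset$, it also shows that $\sigma(\cF)>\chi(\cO_C)$, which proves the last assertion.
\qed
\medbreak

\section{Some consequences and examples}
\label{sComments}
We begin by checking that Corollary \ref{cCriterion} cannot be improved.

\begin{example}
\label{eSharp}
Let $H$ be a very ample divisor on a fourfold $X$, and let $f_1,\dots,f_4$ be general sections of $\cO_X(H)$. They vanish on a reduced scheme $W$ consisting of $H^4$ points. Let $\cF$ be the middle cohomology of the complex
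$$
\cO_X(-H)\xrightarrow{(f_2,-f_1,f_4,-f_3)^t}\cO_X^{\oplus4}\xrightarrow{(f_1,f_2,f_3,f_4)}\cO_X(H).
$$
The sheaf $\cF$ is locally free of rank $2$ outside $W$, and it has depth $2$ at each point of $W$. Thus $\cF$ is reflexive and $\Sing(\cF)=W$. The total Chern class of $\cO_W$ is $1-6H^4$, hence
$$
c(\cF)=\frac{1-6H^4}{1-H^2}=1+H^2-5H^4.
$$
Therefore $c_3(\cF)=0$ and $c_4(\cF)=-5\,\#\Sing(\cF)$.
\end{example}

\begin{remark}
Reflexivity is needed in Corollary \ref{cCriterion}. In Example \ref{eSharp} choose $H$ so that $6$ divides $H^4$. Then any subsheaf of $\cF$ of colength $5H^4/6$ is torsion--free and not locally free, while its third and fourth Chern classes vanish.

In rank $3$ isolated singularities can contribute to $c_4$ with either sign. Four independent linear forms on $\p4$ define maps $\cO_{\p4}(-1)\to\cO_{\p4}^{\oplus4}$ and $\cO_{\p4}^{\oplus4}\to\cO_{\p4}(1)$. The cokernel of the first and the kernel of the second are reflexive of rank $3$ with exactly one singular point. Their fourth Chern classes are $1$ and $-5$ respectively.
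\end{remark}

We now prove the two remaining corollaries stated in the introduction.

\medbreak
\noindent{\it Proof of Corollary \ref{cP4}.}
By Theorem \ref{tMain} the curve $C:=C(\cF)$ has degree $c_3$, so $c_3\ge0$. By Gotzmann's theorem (see \cite[Theorem 4.3.2]{B--H}) its Hilbert polynomial is $\sum_{i=1}^{c_3}(t+2-i)+n$ for some integer $n\ge0$. Thus
$$
-c_4-\frac{(c_1-5)c_3}2=\sigma(\cF)\ge\chi(\cO_C)\ge\frac{c_3(3-c_3)}2,
$$
which is the required inequality. If equality holds, then $\sigma(\cF)=\chi(\cO_C)$, hence $\hd(\cF)\le1$.

Every vector bundle of rank $2$ gives equality with $c_3=0$. For $d\ge1$, take a section of $\cO_{\p4}(1)^{\oplus2}\oplus\cO_{\p4}(d)$ vanishing on a plane curve. Its cokernel is reflexive of rank $2$, with $c_1=d+2$, $c_3=d$ and $c_4=0$, so it gives equality too.
\qed
\medbreak

\noindent{\it Proof of Corollary \ref{cSurface}.}
Let $W$ be a finite set outside which $Z$ is Cohen--Macaulay and $\omega_Z(-e)$ is trivial. The sheaf $\omega_Z$ satisfies Serre's condition $S_2$, hence a generator of $\omega_Z(-e)$ on $Z\setminus W$ extends to a global section of
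$$
\omega_Z(-e)\cong\sExt^1\big(\cI_{Z\vert\p4}(e+5),\cO_{\p4}\big).
$$
Since $h^2\big(\p4,\cO_{\p4}(-e-5)\big)=0$, this section comes from an extension
$$
0\longrightarrow\cO_{\p4}\longrightarrow\cF\longrightarrow\cI_{Z\vert\p4}(e+5)\longrightarrow0.
$$
Outside $W$ we have $\hd(\cF)\le1$ and $\sExt^1(\cF,\cO_{\p4})=0$, so $\cF$ is locally free there. At the points of $W$ it has depth at least $2$. Thus $\cF$ is reflexive with finite singular set, and
$$
c_1(\cF)=e+5,\qquad c_2(\cF)=d,\qquad c_3(\cF)=0,
$$
the last equality by Theorem \ref{tMain}. The Riemann--Roch theorem applied to the above sequence twisted by $-e-5$ gives
$$
12\chi(\cO_Z)=d(2e^2+5e+10-d)+2c_4(\cF).
$$

The scheme $Z$ is a local complete intersection wherever $\cF$ is locally free. Hence Corollary \ref{cCriterion} yields $c_4(\cF)\le-5\nu$, which is the stated inequality. If $c_4(\cF)=0$, then $\cF$ is a vector bundle by the same corollary, and $Z$ is the zero scheme of one of its sections. Conversely, if $Z$ is the zero scheme of a section of a vector bundle of rank $2$, then it is Cohen--Macaulay. Thus $\hd(\cF)\le1$, and $c_4(\cF)=0$ by Proposition \ref{pOne}.
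\qed
\medbreak

We conclude with what Theorem \ref{tMain} gives in higher dimension.

\begin{proposition}
\label{pHigher}
Let $\cF$ be a reflexive sheaf of rank $2$ on a smooth irreducible variety $V\subseteq\p N$ of dimension $n\ge4$, with hyperplane class $H$.

Then $\Sing(\cF)$ has codimension at least $4$ if and only if $c_3(\cF)H^{n-3}=0$. In this case
$$
c_4(\cF)H^{n-4}\le-5\delta,
$$
where $\delta$ is the sum of the degrees of the components of $\Sing(\cF)$ of codimension $4$. In particular, $\Sing(\cF)$ has codimension at least $5$ if and only if $c_3(\cF)H^{n-3}=c_4(\cF)H^{n-4}=0$.
\end{proposition}
\begin{proof}
Let $X\subseteq V$ be a general linear section of dimension $4$. The sheaf $\cF\otimes\cO_X$ is reflexive (see \cite[Corollary 1.1.14]{H--L}), and its Chern classes are the restrictions of those of $\cF$. Its singular set is $\Sing(\cF)\cap X$, because both sets consist of the points of $X$ where the fibre of $\cF$ has dimension greater than $2$. The statement then follows from Theorem \ref{tMain} and Corollary \ref{cCriterion} on $X$.
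\end{proof}

\end{document}
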